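\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ss}{\mathbb S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{The large-$N$ limit of the spin $O(N)$ model under arbitrary boundary conditions: a threshold at dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aru and Korzhenkova identified the local limit of the spin $O(N)$ model on a large torus, as $N\to\infty$, in terms of the Gaussian free field (GFF). We determine exactly when the periodic boundary condition can be dropped.

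If $d\le 6$, or if the temperature is at least the critical one, all boundary conditions and all joint limits of $N$ and the volume give the same limit, up to a global rotation. Away from the critical point, the local Gram matrix converges at rate $N^{-1/2}+R^{-2}$, where $R$ is the distance to the boundary. At low temperature both terms are optimal.

If $d\ge7$, then at every temperature below the critical one there are boundary conditions with a different Gaussian limit, which is not translation invariant.
\end{abstract}

\section{Introduction}

\subsection{The spin $O(N)$ model on the torus}
Let $d\ge2$, $N\ge2$ and $\beta>0$. The spin $O(N)$ model places a vector $S_x\in\sqrt N\,\Ss^{N-1}$ at each site of a finite graph. Its density with respect to the product of uniform measures is proportional to
\begin{equation}\label{eq:model}
\exp\Big(\beta\sum_{\{x,y\}}S_x\cdot S_y\Big),
\end{equation}
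where the sum runs over edges. As $N\to\infty$, its free energy approaches that of the spherical model \cite{Sta68,KT71,Shc88}. Above the critical temperature of the latter, Kupiainen \cite{Kup80} obtained a $1/N$ expansion.

Aru and Korzhenkova \cite{AK} found the limiting law. Write $G_v=(-\Delta+v)^{-1}$ for the massive Green's function of $\Z^d$, $G=G_0$ and $\beta_c=G(0)\in(0,\infty]$. Define $m^2$ by $G_{m^2}(0)=\beta$ if $\beta<\beta_c$, and by $m^2=0$ otherwise. Put
\[
\kappa=(\beta-\beta_c)_+,\qquad \Gamma_{xy}=G_{m^2}(x-y)+\kappa .
\]
They proved that on the torus of side $n$, when $N\to\infty$ and then $n\to\infty$, the first $M$ spin coordinates converge locally to independent centred Gaussian fields with covariance $\Gamma/\beta$. Up to scaling, such a field is a massive GFF for $\beta<\beta_c$, a GFF for $\beta=\beta_c$, and a GFF plus a Gaussian constant for $\beta>\beta_c$.

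They also conjectured that the two limits commute. Ye and Zhu \cite{YZ} proved this for small $\beta$. Jiang, Hou and Li \cite{JHL} proved it for $\beta\ge\beta_c$, with a $1$-Wasserstein bound $C\sqrt M(N^{-1/2}+m_n^2)$, where $m_n^2\to0$ is the finite-volume mass, and with refinements for $\beta>\beta_c$. Their proof uses Gaussian domination on the torus, and they note that arbitrary boundary conditions lie outside its scope.

\subsection{Arbitrary boundary conditions}
Let $B_R=[-R,R]^d\cap\Z^d$, $R\ge1$. We denote by $\cG_{N,R}$ the set of probability measures on $(\sqrt N\,\Ss^{N-1})^{\Z^d}$ under which the spins in $B_R$, given all the others, have the law \eqref{eq:model}, with the sum taken over edges meeting $B_R$. This class contains every infinite-volume Gibbs measure. It also contains the model on any domain containing $B_{R+1}$, with free, periodic, fixed or random boundary conditions (the remaining sites being filled with independent uniform spins). We call a measure \emph{isotropic} if it is invariant under the global action of $O(N)$. Any element of $\cG_{N,R}$ becomes isotropic after a uniformly random global rotation, which does not change the Gram kernel
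\[
Q_{xy}=\frac\beta N\,S_x\cdot S_y .
\]

\begin{theorem}[Large-$N$ limit under arbitrary boundary conditions]\label{thm:main}\leavevmode
\begin{enumerate}
\item Suppose that $d\le6$ or $\beta\le\beta_c$. Let $N_j,R_j\to\infty$ and $\mu_j\in\cG_{N_j,R_j}$ be arbitrary. Then $Q_{xy}\to\Gamma_{xy}$ in probability for all $x,y$. If the $\mu_j$ are isotropic, then for each $M$ the first $M$ spin coordinates converge locally in law to independent centred Gaussian fields with covariance $\Gamma/\beta$.
\item Suppose that $d\ge7$ and $\beta>\beta_c$. There are $N_j,R_j\to\infty$ and isotropic $\mu_j\in\cG_{N_j,R_j}$ for which both convergences hold with $\Gamma$ replaced by a deterministic kernel $\tilde\Gamma$ that is not translation invariant.
\end{enumerate}
\end{theorem}

\begin{theorem}[Rate of convergence]\label{thm:rate}
Suppose that $\beta<\beta_c$, or that $d\le6$ and $\beta>\beta_c$. For each finite $U\subset\Z^d$ there is $C=C(d,\beta,U)$ such that for all $N$, $R$ and $\mu\in\cG_{N,R}$,
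\begin{equation}\label{eq:rate}
\max_{x,y\in U}\|Q_{xy}-\Gamma_{xy}\|_{L^2(\mu)}\le C\,(N^{-1/2}+R^{-2}).
\end{equation}
If $\mu$ is isotropic, then for every $M\le N$ the $2$-Wasserstein distance between the first $M$ coordinates on $U$ and their Gaussian limit is at most $C\sqrt M(N^{-1/2}+R^{-2})$.

For $\beta<\beta_c$, the term $R^{-2}$ may be replaced by $e^{-cR}$. For $\beta>\beta_c$ and $U\supset B_1$, neither term in \eqref{eq:rate} can be replaced by one of smaller order.
\end{theorem}

Let us explain where the dimension enters. Integration by parts on the spheres shows that any limit of $Q$ solves
\begin{equation}\label{eq:intro}
(-\Delta-W)Q=I,\qquad Q_{xx}=\beta,\qquad Q\succeq0,
\end{equation}
for some potential $W$. This is the spherical model with one constraint per site, which goes back to Knops \cite{Kno73}. On the torus $W$ is constant by symmetry. On $\Z^d$ the question is whether \eqref{eq:intro} has solutions other than $\Gamma$.

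A maximum principle gives $Q\succeq G_{m^2}$, which settles the case $\beta\le\beta_c$. For $\beta>\beta_c$, the difference $Q-G$ is the Gram kernel of a map into a sphere of a Hilbert space. On large scales this map looks like a stable harmonic map. Entire stable harmonic maps are constant for $d\le6$, and we carry this rigidity down to the lattice scale.

In seven variables, the map $x/|x|$ has energy density $6|x|^{-2}$, which lies below the Hardy weight $\frac{25}4|x|^{-2}$. We build an approximate solution of \eqref{eq:intro} around this map, and use convexity to find an exact solution nearby.

\subsection{Further questions and wider context}
The role of dimension seven for harmonic maps into spheres is classical \cite{JK83,SU84}. Following work of Karpukhin and Stern \cite{KS}, Vinokurov \cite{Vin} proved regularity of stable harmonic maps into the Hilbert sphere for $d\le6$. Proposition~\ref{prop:liouville} is the Liouville form of that result. We claim no novelty for it, but include a direct proof.

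We also borrow the energy-decay scheme of \cite{SU82}, and the use of conservation laws to take weak limits \cite{Sha88,Che89}. The estimate in Section~\ref{sec:highrate} is in the spirit of the energy estimates of \cite{SSZZ}. A regularity theory for lattice harmonic maps at fixed $N$ is developed in \cite{GM}.

Two questions remain open here. At $\beta=\beta_c$ we prove convergence without a rate. For $d\ge7$ our counterexample sends $N\to\infty$ before $R\to\infty$, and we do not know whether the defect persists in infinite-volume Gibbs measures at fixed large $N$.

\subsection{Outline}
Section~\ref{sec:setup} derives the limiting equation. Section~\ref{sec:high} treats $\beta\le\beta_c$. Sections~\ref{sec:low} and~\ref{sec:seven} treat $\beta>\beta_c$ for $d\le6$ and $d\ge7$, respectively. Appendix~\ref{app} proves the continuum Liouville theorem.

\section{Setup and preliminaries}\label{sec:setup}

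\subsection{Notation and Green's functions}
Constants $c,C$ may depend on $d$, $\beta$ and the fixed sites under consideration, but not on $N$, $R$ or $\mu$. We write $B_R(z)=z+B_R$, $\av$ for an average over a finite set, $\nabla$ for nearest-neighbour differences, and $\Delta f_x=\sum_{y\sim x}(f_y-f_x)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_s$ refer to counting measure, and $\|\cdot\|_{L^q}$ refers to $\mu$. Throughout, $\cH$ is a separable real Hilbert space.

For $F:\Z^d\to\cH$ and a real function $h$, set
\[
F[h]=\sum_xh_xF_x,\qquad e(F)_x=\frac12\sum_{y\sim x}|F_y-F_x|^2=\frac12\Delta|F|^2_x-F_x\cdot\Delta F_x .
\]
For any operator $A=-\Delta-W$ and real functions $\varphi,\eta$, with $\eta$ finitely supported,
\begin{equation}\label{eq:gs}
\langle\eta\varphi,A(\eta\varphi)\rangle=\sum\eta^2\varphi A\varphi+\sum_{\{x,y\}}\varphi_x\varphi_y(\eta_x-\eta_y)^2 .
\end{equation}

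Let $d\ge3$. Then $G(x)=c_d|x|^{2-d}+O(|x|^{-d})$ \cite[Theorem 4.3.1]{LL}, so the first and second differences of $G$ are $O(|x|^{1-d})$ and $O(|x|^{-d})$. Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-\frac14,\frac14]^d$ and supported in $[-\frac12,\frac12]^d$. For $\ell\ge8$ put
\[
G^\ell=\chi(\cdot/\ell)\,G,\qquad \psi=\psi^\ell=\delta_0+\Delta G^\ell .
\]
Both are supported in $B_{\ell/2+1}$, and the product rule gives
\begin{equation}\label{eq:kernels}
|\psi|\le C\ell^{-d},\quad|\nabla\psi|\le C\ell^{-d-1},\quad|\nabla G^\ell(x)|\le C(1+|x|)^{1-d},\quad\|G^\ell\|_2^2\le C\ell .
\end{equation}

\subsection{Integration by parts and the limiting equation}
Let $\mu\in\cG_{N,R}$ and $\sigma=\sqrt{\beta/N}\,S$, so that $|\sigma_x|^2=\beta$ and $Q_{xy}=\sigma_x\cdot\sigma_y$. Define
\begin{equation}\label{eq:W}
W=\frac{e(\sigma)-1+1/N}\beta,\qquad A=-\Delta-W,\qquad\xi=A\sigma .
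\end{equation}
Both $W$ and $\xi$ are bounded by constants, and $\xi_x\cdot\sigma_y=(AQ)_{xy}$.

\begin{lemma}[Approximate equations]\label{lem:ibp}
Let $f$ be supported in $B_R$, let $y\in\Z^d$, and let $a\in\R^N$ be a unit vector. For each $q<\infty$,
\begin{gather*}
\|\xi[f]\cdot a\|_{L^q}+\|\xi[f]\cdot\sigma_y-f_y\|_{L^q}\le C_qN^{-1/2}\|f\|_2,\\
\big\||\xi[f]|^2-\langle f,Af\rangle\big\|_{L^q}\le C_qN^{-1/2}\|f\|_2^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $P_x$ be the projection orthogonal to $\sigma_x$. Then $\xi_x=-P_x\Delta\sigma_x+(1-\frac1N)\sigma_x/\beta$. For $x\in B_R$, the conditional density of $\sigma_x$ is proportional to $\exp(N\sum_{y\sim x}\sigma_x\cdot\sigma_y)$. The divergence theorem on the sphere of radius $\sqrt\beta$ therefore gives, for smooth $\R^N$-valued $F$,
\begin{equation}\label{eq:ibp}
\E[\xi_x\cdot F]=N^{-1}\E[\dv_xF],
\end{equation}
where $\dv_x$ is the tangential divergence in the variable $\sigma_x$.

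Assume $\|f\|_2=1$, and for $b\in\R^N$ let $\partial_b=\sum_xf_x(P_xb)\cdot\nabla_{\sigma_x}$. Then $\sum_xf_x\dv_xF$ is the trace of the linear map $\partial F:b\mapsto\partial_bF$. We have $\partial_b\sigma_y=f_yP_yb$ and $|\partial_bW_y|\le C|b|\sum_{|z-y|\le1}|f_z|$. Moreover,
\[
\partial_b\xi[f]=\sum_y(Af)_yf_yP_yb-\sum_yf_y(\partial_bW_y)\sigma_y=\langle f,Af\rangle b+Kb,
\]
where $K$ is a sum of rank-one maps of total trace norm at most $C$.

Each variable in the statement has the form $Y=\xi[f]\cdot F-t$, where $(F,t)$ is $(a,0)$, $(\sigma_y,f_y)$ or $(\xi[f],\langle f,Af\rangle)$. With $\Xi=1+|\xi[f]|$, in all three cases
\[
|N^{-1}\tr\partial F-t|\le C/N,\qquad|F|\le C\Xi,\qquad|\partial_bY|\le C\Xi|b| .
\]
For even $q$, apply \eqref{eq:ibp} to $Y^{q-1}F$ to get
\[
\E Y^q\le\frac CN\E|Y|^{q-1}+\frac{Cq}N\E[Y^{q-2}\Xi^2].
\]
By H\"older's inequality, $\|Y\|_{L^q}\le C_qN^{-1/2}\|\Xi\|_{L^q}$. In the third case $\Xi^2\le C(1+|Y|)$, so this bound also yields $\|\Xi\|_{L^q}\le C_q$.
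\end{proof}

\begin{definition}[Solution]
Let $Q$ be the Gram kernel of a map $\sigma:\Z^d\to\cH$ with $|\sigma|^2=\beta$. Define $W,A,\xi$ by \eqref{eq:W} with $1/N$ replaced by $0$. We call $Q$ a \emph{solution} if $AQ=I$.
\end{definition}

For a solution and summable $f,h$ we have
\begin{equation}\label{eq:exact}
\xi[f]\cdot\sigma[h]=\langle f,h\rangle,\qquad\langle f,Af\rangle=|\xi[f]|^2\ge0 .
\end{equation}
Positive semidefinite kernels with diagonal $\beta$ form a compact set under pointwise convergence, and $(AQ)_{xy}$ is a polynomial in $1/N$ and finitely many entries of $Q$. By Lemma~\ref{lem:ibp}, as $N,R\to\infty$, every subsequential limit in law of $Q$ is almost surely a solution. The convergence of $Q$ in Theorem~\ref{thm:main}(1) therefore follows once we show that every solution equals $\Gamma$.

\subsection{From the Gram kernel to the coordinates}
All our statements about coordinates follow from those about $Q$ through the next lemma. The argument is classical, and is also used in \cite{JHL}.

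\begin{lemma}[Coupling]\label{lem:coord}
Let $\mu$ be isotropic, $U$ finite, $M\le N$, and $\Lambda$ a positive definite matrix on $U$. The $2$-Wasserstein distance between the first $M$ coordinates of $\sqrt\beta S_U$ and $M$ independent $\mathcal N(0,\Lambda)$ vectors is at most
\[
C_\Lambda\sqrt M\Big(N^{-1/2}+\max_{x,y\in U}\|Q_{xy}-\Lambda_{xy}\|_{L^2}\Big).
\]
\end{lemma}

\begin{proof}
We may assume $N\ge|U|$. Let $Z$ be an independent $|U|\times N$ standard Gaussian matrix and $H=ZZ^T/N$. By isotropy, $\sqrt\beta S_U$ has the law of $Q_U^{1/2}H^{-1/2}Z$. Couple it with $\Lambda^{1/2}Z$. The columns of the difference are exchangeable, so the first $M$ have total expected squared norm $M\,\E\|Q_U^{1/2}-\Lambda^{1/2}H^{1/2}\|_{\rm HS}^2$. Now use $\E\|H-I\|_{\rm HS}^2\le C/N$ and $\|X^{1/2}-Y^{1/2}\|_{\rm HS}\le\lambda_{\min}(Y)^{-1/2}\|X-Y\|_{\rm HS}$.
\end{proof}

\section{The high-temperature regime and the critical point}\label{sec:high}

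\subsection{A lower bound valid at all temperatures}

\begin{proposition}[Maximum principle]\label{prop:max}
Every solution satisfies $W\ge-m^2$ and $Q\succeq G_{m^2}$. If $\beta\le\beta_c$, then $Q=\Gamma$.
\end{proposition}

\begin{proof}
Suppose $v>0$ and $-W\le v$. For finitely supported $h$ and $f=G_vh$, \eqref{eq:exact} gives the Cram\'er--Rao type bound
\[
0\le|\sigma[h]-\xi[f]|^2=\langle h,Qh\rangle-2\langle f,h\rangle+\langle f,Af\rangle\le\langle h,(Q-G_v)h\rangle .
\]
Take $h=\delta_x-\delta_y$ and sum over $y\sim x$. This gives $e(\sigma)\ge-\Delta G_v(0)=1-vG_v(0)$, that is, $-\beta W\le vG_v(0)$.

If $\sup(-W)>m^2$, the choice $v=\sup(-W)$ yields $\beta\le G_v(0)<G_{m^2}(0)\le\beta$, which is absurd. Thus $W\ge-m^2$, and letting $v\downarrow m^2$ gives $Q\succeq G_{m^2}$. For $\beta\le\beta_c$, the positive semidefinite kernel $Q-G_{m^2}$ has zero diagonal, so it vanishes.
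\end{proof}

For $\beta>\beta_c$, the proposition allows us to realise any solution as $\sigma=(g,w)$ in an orthogonal sum, with
\begin{equation}\label{eq:w}
g_x\cdot g_y=G(x-y),\qquad|w|^2=\kappa,\qquad e(w)=\beta W\ge0 .
\end{equation}
In particular, $Q=\Gamma$ if and only if $W\equiv0$. Testing $A\succeq0$ with a cutoff function gives
\begin{equation}\label{eq:theta}
\theta(r):=r^{2-d}\sum_{B_r}W\le C\qquad(r\ge1).
\end{equation}

\begin{remark}\label{rem:ti}
By \eqref{eq:theta}, a random solution with translation invariant law has $\E W_0=0$, and hence equals $\Gamma$. This is why the torus shows no threshold in the dimension.
\end{remark}

\subsection{The rate at high temperature}\label{sec:highrate}
Let $\beta<\beta_c$ and $\mu\in\cG_{N,R}$. The field $T=\sigma-G_{m^2}*(\mathbf 1_{B_R}\xi)$ is bounded by a constant. By Lemma~\ref{lem:ibp}, for $x,y\in B_R$,
\begin{equation}\label{eq:high}
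T_x\cdot\sigma_y=Q_{xy}-\Gamma_{xy}+Y_{xy},\qquad\|Y_{xy}\|_{L^2}\le CN^{-1/2}.
\end{equation}
In $B_R$ we have $(-\Delta+m^2)T=(m^2+W)\sigma$, whence $|m^2+W|\le C(|T|+e(T)^{1/2})$. Taking the scalar product of the equation with $T_x$ gives
\[
-\tfrac12\Delta|T|_x^2+e(T)_x+m^2|T_x|^2=(m^2+W_x)Y_{xx}\le e(T)_x+\tfrac12m^2|T_x|^2+CY_{xx}^2 .
\]
Thus $(-\Delta+m^2)\E|T|^2\le C/N$ in $B_R$. The maximum principle yields $\E|T_x|^2\le C/N+Ce^{-cR}$ for fixed $x$. Together with \eqref{eq:high}, this proves Theorem~\ref{thm:rate} for $\beta<\beta_c$.

\section{The low-temperature regime in dimensions $d\le6$}\label{sec:low}

Throughout this section, $3\le d\le6$ and $\beta>\beta_c$.

\subsection{Rigidity on large scales}
The restriction $d\le6$ is used only through the following statement, proved in Appendix~\ref{app}.

\begin{proposition}[Continuum Liouville theorem]\label{prop:liouville}
Let $3\le d\le6$. Suppose that $u\in H^1_\loc(\R^d;\cH)$ satisfies $|u|=1$, solves $-\Delta u=|\nabla u|^2u$ weakly, and obeys $\int|\nabla u|^2\eta^2\le\int|\nabla\eta|^2$ for all $\eta\in C_c^\infty(\R^d)$. Then $u$ is constant.
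\end{proposition}

We transfer this to the lattice in a form that covers both exact and approximate solutions. Write $f_\ell=f(\cdot/\ell)$ and $W_-=\max(-W,0)$.

\begin{lemma}[Blow-down]\label{lem:blow}
Consider a sequence, whose index we suppress, of scales $\ell\to\infty$, kernels $Q$ bounded by $\beta$, operators $A=-\Delta-W$, and maps $w:\Z^d\to\cH$. Suppose that for each fixed $K$, with $B=B_{K\ell}$:
\begin{enumerate}
\item[\rm(H1)] $\max_B\big||w|^2-\kappa\big|\to0$ and $\max_{x\in B}\av_{y\in B}|Q_{xy}-w_x\cdot w_y|\to0$;
\item[\rm(H2)] $\av_B\big(\ell^2e(w)+\ell^2|W|+\ell^4W_-^2\big)$ stays bounded;
\item[\rm(H3)] $\ell^2\av_{x,y\in B}|(AQ)_{xy}|\to0$;
\item[\rm(H4)] $\liminf\ell^{2-d}\langle f_\ell,Af_\ell\rangle\ge0$ for each $f\in C_c^\infty(\R^d)$.
\end{enumerate}
Then $\av_{x,y\in B_{K\ell}}|Q_{xy}-\kappa|\to0$ for each $K$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. We regard lattice functions as step functions on $\R^d$ with mesh $1/\ell$.

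\emph{Compactness.} Enumerate the dyadic cubes of $\R^d$. After applying an isometry to each $w$, we may assume that it takes values in $\ell^2(\mathbb N)$, and that its average over the $n$-th cube lies in the span of the first $n$ basis vectors. By (H2) and the Poincar\'e inequality, on a bounded region $w$ is within $L^2$-distance $C(\varepsilon+1/\ell)$ of its averages over dyadic cubes of side $\varepsilon$. For fixed $\varepsilon$, these approximations lie in a bounded set of a fixed finite-dimensional space.

Hence, along a subsequence, $w\to u$ strongly in $L^2_\loc$, with $u\in H^1_\loc$ and $|u|^2=\kappa$. By (H1), $Q\to u(x)\cdot u(y)$ in $L^1_\loc$. It remains to show that $u$ is constant.

\emph{Stability.} Choose $f_i\in C_c^\infty$ so that the vectors $a_i=\int f_iu$ form an orthonormal basis of the closure of $\{\int fu:f\in C_c^\infty\}$. This space contains almost every value of $u$. Put
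\[
u_i=a_i\cdot u,\qquad X_i(x)=\ell^{-d}\sum_yQ_{xy}f_i(y/\ell),\qquad X=(X_i)_{i\le n},\qquad u^{(n)}=(u_i)_{i\le n}.
\]
By (H1), $X_i-a_i\cdot w\to0$ locally uniformly. So $X\to u^{(n)}$ in $L^2_\loc$, and $|X|^2\le\kappa+o(1)$ locally uniformly. By (H3), $\ell^2AX\to0$ in $L^1_\loc$. Now
\[
e(X)=\tfrac12\Delta|X|^2+W|X|^2+X\cdot AX,\qquad
W|X|^2\le\kappa W+W_-\big|\kappa-|X|^2\big|+o(1)|W| .
\]
For $\eta\in C_c^\infty$, (H2) and (H4) therefore give
\[
\limsup\ell^{2-d}\sum\eta_\ell^2e(X)\le\frac12\int|u^{(n)}|^2\Delta(\eta^2)+\kappa\int|\nabla\eta|^2+C_\eta\big\|\eta\,(\kappa-|u^{(n)}|^2)\big\|_{L^2(\R^d)},
\]
with $C_\eta$ independent of $n$. Thus $\ell\nabla X\to\nabla u^{(n)}$ weakly in $L^2_\loc$. Using lower semicontinuity, and then letting $n$ exhaust the basis, we obtain $\int\eta^2|\nabla u|^2\le\kappa\int|\nabla\eta|^2$.

\emph{The equation.} The potential cancels in
\[
\ell^2(X_k\Delta X_i-X_i\Delta X_k)=\ell^2(X_iAX_k-X_kAX_i),
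\]
so the left side tends to zero in $L^1_\loc$. It is the discrete divergence of $\ell^2(X_k\nabla X_i-X_i\nabla X_k)$. By the strong convergence of $X$ and the weak convergence of $\ell\nabla X$, we get $\dv(u_k\nabla u_i-u_i\nabla u_k)=0$. Test this with $\eta u_k$ and sum over $k$. Since $|u|^2=\kappa$, the result is $-\kappa\Delta u_i=|\nabla u|^2u_i$. Proposition~\ref{prop:liouville} now applies to $u/\sqrt\kappa$.
\end{proof}

\subsection{Uniqueness of the solution}
The next proposition completes the proof of Theorem~\ref{thm:main}(1). We will use the identity
\begin{equation}\label{eq:rep}
\sigma=\psi*\sigma+G^\ell*(W\sigma)+G^\ell*\xi ,
\end{equation}
which follows from $-\Delta\sigma=W\sigma+\xi$ and also holds at finite $N$.

\begin{proposition}[Lattice Liouville theorem]\label{prop:unique}
Every solution equals $\Gamma$.
\end{proposition}

\begin{proof}
We use the notation of \eqref{eq:w} and \eqref{eq:theta}, and write $\nu_L=\mathbf 1_{B_L}/|B_L|$.

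\emph{Step 1: a Caccioppoli inequality.} We claim that for $r\ge4$ and $L\ge1$,
\begin{equation}\label{eq:cacc}
\theta(r)\le C\av_{B_{2r}}\big(\kappa-w\cdot w[\nu_L]\big)+CL^{2-d}.
\end{equation}
We have $Q\nu_L=G*\nu_L+w\cdot w[\nu_L]$ and $0\le G*\nu_L\le C_1L^{2-d}$. Set $\lambda=\kappa+C_1L^{2-d}$ and $\varphi=\lambda-Q\nu_L$. Then
\[
0\le\varphi\le\kappa-w\cdot w[\nu_L]+C_1L^{2-d}\le C,\qquad A\varphi=-\lambda W-\nu_L\le-\lambda W .
\]
Let $\eta$ be a smooth cutoff at scale $r$, equal to $1$ on $B_r$ and supported in $B_{3r/2}$. By \eqref{eq:gs} and $A\succeq0$,
\[
\lambda\sum\eta^2W\varphi\le Cr^{-2}\sum_{B_{2r}}\varphi .
\]
Summing $\lambda W\le\Delta\varphi+W\varphi$ against $\eta^2$ now gives $\sum\eta^2W\le Cr^{-2}\sum_{B_{2r}}\varphi$, which proves \eqref{eq:cacc}. For $L=2r$ it reads
\begin{equation}\label{eq:cacc2}
\theta(r)\le C\min_{a\in\cH}\av_{B_{2r}}|w-a|^2+Cr^{2-d}.
\end{equation}
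The hypotheses of Lemma~\ref{lem:blow} hold for our fixed solution along any $\ell\to\infty$, by \eqref{eq:exact}, \eqref{eq:w} and \eqref{eq:theta}. Hence $\av_{x,y\in B_\ell}|w_x-w_y|^2\to0$, and \eqref{eq:cacc2} gives $\theta(r)\to0$ as $r\to\infty$.

\emph{Step 2: $W$ is summable.} Fix $\delta\le1/8$. For large $\ell$, put $\rho=\delta^{1+d/2}\ell$ and $F=\nu_\rho*G^\ell$. Then $0\le F\le C\rho^{2-d}$ and $\|\Delta F\|_1\le C$. Since $W\ge0$, on $B_{\delta\ell}$ we have
\[
|F*(W\sigma)|\le C_\delta\theta(\ell),\qquad|F*\xi|^2\le\langle F,-\Delta F\rangle\le C_\delta\ell^{2-d}.
\]
Convolve \eqref{eq:rep} with $\nu_\rho$ and keep the $w$-component. This gives
\[
|\nu_\rho*w-\nu_\rho*\psi*w|^2\le C_\delta\big(\theta(\ell)^2+\ell^{2-d}\big)\quad\text{on }B_{\delta\ell}.
\]
Next, $|\psi*\nabla w|^2\le C\av_{B_\ell}e(w)\le C\ell^{-2}\theta(\ell)$ on $B_{2\delta\ell}$. Hence
\[
|\nu_\rho*\psi*w-(\psi*w)_0|^2\le C\delta^2\theta(\ell)\quad\text{on }B_{\delta\ell}.
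\]
Finally, summing increments along paths,
\[
\av_{B_{\delta\ell}}|w-\nu_\rho*w|^2\le C\rho^2(\delta\ell)^{-d}\sum_{B_\ell}e(w)\le C\delta^2\theta(\ell).
\]
These three bounds and \eqref{eq:cacc2} yield
\[
\theta(\delta\ell/2)\le C\delta^2\theta(\ell)+C_\delta\big(\theta(\ell)^2+\ell^{2-d}\big).
\]
Choose $\delta$ with $C\delta^2\le1/4$. Since $\theta\to0$, we get $\theta(r)\le\frac12\theta(2r/\delta)+Cr^{2-d}$ for all large $r$. Iterating gives $\theta(r)\le2Cr^{2-d}$. Thus $\sum W<\infty$.

\emph{Step 3: $W$ vanishes.} Now $w$ has finite Dirichlet energy. The Poincar\'e inequality on dyadic boxes shows that $w[\nu_L]$ converges to some $w_\infty$, and that $\av_{B_r}|w-w_\infty|^2=O(r^{2-d})$. In particular $|w_\infty|^2=\kappa$, and cutoffs of $w-w_\infty$ at scale $r$ have bounded energy. Hardy's inequality on $\Z^d$ then gives
\[
\sum_x(1+|x|)^{-2}|w_x-w_\infty|^2<\infty .
\]
Let $L\to\infty$ in \eqref{eq:cacc}, and use $\kappa-w\cdot w_\infty=\frac12|w-w_\infty|^2$. By dominated convergence,
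\[
\sum_{B_r}W\le Cr^{-2}\sum_{B_{2r}}|w-w_\infty|^2\xrightarrow{r\to\infty}0 .\qedhere
\]
\end{proof}

\subsection{The rate of convergence}
We return to $\mu\in\cG_{N,R}$ and prove \eqref{eq:rate}. We show by induction on the scale $\ell$ that $W$ is of size at most $\ell^{-2}$, until we meet either the boundary or the noise level $N^{-1/2}$. Fix $q=2d$ and set
\[
[F]_{\ell,z}=\Big(\av_{B_\ell(z)}|F|^q\Big)^{1/q},\qquad\text{so that}\qquad\max_{B_\ell(z)}|F|\le C\ell^{1/2}[F]_{\ell,z}.
\]

Let $T=\sigma-G^\ell*\xi$. By \eqref{eq:rep}, \eqref{eq:kernels} and H\"older's inequality (note that $q>d$),
\begin{equation}\label{eq:gradT}
|\nabla T_x|\le|(\nabla\psi*\sigma)_x|+C\ell[W]_{\ell,x},\qquad|\nabla\psi*\sigma|\le C/\ell .
\end{equation}
For finitely supported $h$ and $f=G^\ell*h$, we have $T[h]=\sigma[h]-\xi[f]$ and $-\Delta f=h-\psi*h$. Define $Y(h)$ by
\begin{equation}\label{eq:T}
|T[h]|^2=\langle h,Qh\rangle-\langle f,h\rangle-\langle f,\psi*h\rangle-\sum Wf^2+Y(h).
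\end{equation}
If $f$ is supported in $B_R$, Lemma~\ref{lem:ibp} gives $\|Y(h)\|_{L^q}\le CN^{-1/2}(\|h\|_1^2+\|f\|_2^2)$.

For $h=\delta_x-\delta_y$ with $|x-y|$ bounded, \eqref{eq:kernels} gives $\|f\|_2\le C$ and $\langle f,\psi*h\rangle=O(\ell^{-d})$. Summing \eqref{eq:T} over $y\sim x$, we obtain
\begin{equation}\label{eq:closed}
\beta W=k*W+e(T)+Y'+O(\ell^{-d}),\qquad k=e(G^\ell),\quad Y'_x=\frac1N-\frac12\sum_{y\sim x}Y(\delta_x-\delta_y).
\end{equation}
Here $0\le k(x)\le C(1+|x|)^{2-2d}$, and $\sum k=\langle G^\ell,-\Delta G^\ell\rangle=\beta_c+O(\ell^{2-d})$. Since $\beta>\beta_c$, convolution with $k/\beta$ is a contraction for large $\ell$.

Fix $f_1,f_2,\ldots\in C_c^\infty(\R^d)$, with $f_i$ supported in $[-i,i]^d$, such that every test function is a $C^1$-limit of $f_i$'s with uniformly bounded supports. Let $\mathcal E_L(z,\ell)$ be the set of configurations for which, with $B=B_{L\ell}(z)$:
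\begin{enumerate}
\item[(a)] $[Y']_{L\ell,z}\le\ell^{-2}/L$;
\item[(b)] $|Y(\delta_x\pm\delta_y)|\le1/L$ for all $x,y\in B$;
\item[(c)] $\sum_{x,y\in B}|(AQ-I)_{xy}|\le\ell^{2d-2}/L$;
\item[(d)] $\langle f,Af\rangle\ge-\ell^{d-2}/L$ for $f=f_i((\cdot-z)/\ell)$ and all $i\le L$.
\end{enumerate}
If $B_{2L\ell}(z)\subset B_R$, then Lemma~\ref{lem:ibp} and Markov's inequality give
\begin{equation}\label{eq:noise}
\mu[\mathcal E_L(z,\ell)^c]\le C_L(\ell^2N^{-1/2})^q .
\end{equation}
For (b), the union bound is $C_L\ell^{2d}(\ell N^{-1/2})^q$, which has this form because $q=2d$.

For $\ell$ a power of two and $z\in\ell\Z^d$, call $(z,\ell)$ \emph{good} if $[W]_{\ell,z}\le\alpha\ell^{-2}$, and \emph{bad} otherwise.

\begin{lemma}[Induction step]\label{lem:step}
There is $\alpha>0$ such that the following holds for all large $L$, all $N$, all dyadic $\ell\ge L$ and all $z\in2\ell\Z^d$. On $\mathcal E_L(z,\ell)$, if $(z',\ell)$ is good for every $z'\in\ell\Z^d\cap B_{L\ell}(z)$, then $(z,2\ell)$ is good.
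\end{lemma}

\begin{proof}
Fix $\alpha$, and take a sequence of counterexamples with $z=0$ and $L\to\infty$. For each fixed $K$, eventually
\[
[W]_{\ell,x}+[W]_{2\ell,x}\le C\alpha\ell^{-2},\qquad|W_x|\le C\alpha\ell^{-3/2}\qquad(x\in B_{K\ell}),
\]
with $C$ independent of $K$.

We apply Lemma~\ref{lem:blow} with $w=T$. Polarise \eqref{eq:T}, and use (b), $\|G^\ell\|_2^2\le C\ell$ and $|G^\ell*\psi|\le C\ell^{2-d}$. This gives
\[
T_x\cdot T_y=Q_{xy}-G^\ell(x-y)+o(1)
\]
uniformly on $B_{K\ell}$, and hence (H1). Hypothesis (H2) follows from \eqref{eq:gradT} and the bounds on $W$. Condition (c) gives (H3), and (d) together with (H2) gives (H4). Since $\sum\nabla\psi=0$, the conclusion of the lemma implies that $|\nabla\psi*\sigma|^2=o(\ell^{-2})$ uniformly on $B_{K\ell}$.

By \eqref{eq:gradT}, $e(T)\le(C_0\alpha^2+o(1))\ell^{-2}$ on $B_{K\ell}$, where $C_0=C_0(d,\beta)$. Let
\[
a_K=\limsup\ \ell^2\max_{x\in B_{K\ell}}[W]_{2\ell,x}\le C\alpha .
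\]
From \eqref{eq:closed}, (a) and Minkowski's inequality, $\beta a_K\le\beta_ca_{K+1}+C_0\alpha^2$. Thus $\sup_Ka_K\le C_0\alpha^2/\kappa$. For $\alpha=\kappa/(8C_0)$ this bound equals $\alpha/8$. But $(0,2\ell)$ is bad, so $a_1\ge\alpha/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rate} for $\beta>\beta_c$]
Fix $\alpha$ and a large dyadic $L$ as in the lemma. By compactness and Proposition~\ref{prop:unique}, there is $L'$ such that $(z,L)$ is good whenever $N\ge L'$ and $|(AQ-I)_{xy}|\le1/L'$ on $B_{L'}(z)$. Hence $\mu[(z,L)\text{ bad}]\le CN^{-q/2}$ if $B_{L'}(z)\subset B_R$.

Let $\ell$ be dyadic with $L\le\ell\le cR$, where $c$ is small. Let $\mathcal A$ be the event that all pairs $(z,\ell)$ with $z\in B_{4\ell}$ are good. If $\mathcal A$ fails, repeated use of Lemma~\ref{lem:step} produces either a bad pair $(z',L)$ or a failure of some $\mathcal E_L(z',\ell')$ with $L\le\ell'<\ell$. In both cases $z'\in B_{(L+4)\ell}$. By \eqref{eq:noise},
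\begin{equation}\label{eq:bad}
\mu[\mathcal A^c]\le C\sum_{\ell'\le\ell\text{ dyadic}}(\ell/\ell')^d(\ell'^2N^{-1/2})^q\le C(\ell^2N^{-1/2})^q .
\end{equation}

It remains to pass to a pointwise bound. Let $\phi(x)=(1+\varepsilon|x|)^{1/2}$, which is submultiplicative. For $\varepsilon$ small and $L$ large, $\sum k\phi\le\beta_c+\kappa/2<\beta$. On $\mathcal A$ we have $e(T)\le C\ell^{-2}$ in $B_\ell$, and $|W|\le C\ell^{-3/2}\le C\ell^{-2}\phi$ in $B_{2\ell}\setminus B_\ell$. By \eqref{eq:closed}, the function $F=|W|\mathbf 1_{B_{2\ell}}$ therefore satisfies
\[
F\le\beta^{-1}k*F+C\ell^{-2}\phi+C|Y'|\mathbf 1_{B_\ell}\quad\text{on }\Z^d .
\]
Iterating gives
\[
F\le C\ell^{-2}\phi+Y'',\qquad Y''=C\sum_{n\ge0}(k/\beta)^{*n}*(|Y'|\mathbf 1_{B_\ell}),\qquad\sup_z\|Y''_z\|_{L^q}\le CN^{-1/2}.
\]

Now fix $x,y$, let $\ell$ exceed a constant depending on them, and use \eqref{eq:T} with $h=\delta_x-\delta_y$. Here $\langle h,Qh\rangle-\langle f,h\rangle=2(\Gamma_{xy}-Q_{xy})$ and $\sum f^2\phi\le C$. So on $\mathcal A$,
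\[
|Q_{xy}-\Gamma_{xy}|\le C\ell^{-2}+\sum f^2Y''+|Y(h)| .
\]
The last two terms have $L^q$-norm at most $CN^{-1/2}$. Choosing $\ell\asymp t^{-1/2}$ and using \eqref{eq:bad}, we conclude that
\[
\mu\big[|Q_{xy}-\Gamma_{xy}|>t\big]\le C(t\sqrt N)^{-q}\qquad\text{for }CR^{-2}\le t\le c .
\]
Since $Q$ is bounded and $q>2$, integrating in $t$ proves \eqref{eq:rate}.
\end{proof}

\subsection{Optimality of the rate}
Let $y\sim0$. Apply \eqref{eq:ibp} at the origin to $F=(Q_{0y}-\Gamma_{0y})\sigma_y$:
\[
\E\big[(\xi_0\cdot\sigma_y)(Q_{0y}-\Gamma_{0y})\big]=N^{-1}\E\big[\beta-Q_{0y}^2/\beta\big].
\]
We have $|\Gamma_{0y}|<\beta$ and $\|\xi_0\cdot\sigma_y\|_{L^2}\le CN^{-1/2}$. Hence $\|Q_{0y}-\Gamma_{0y}\|_{L^2}\ge cN^{-1/2}$ for every $\mu\in\cG_{N,R}$.

For the second term, take the torus of side $n=2R+3$ with antiperiodic boundary condition in one direction. This defines an element of $\cG_{N,R}$. Lemma~\ref{lem:ibp} applies at every site, after moving the seam. So as $N\to\infty$, each limit of $Q$ is positive definite, has diagonal $\beta$, and equals $(-\Delta-W)^{-1}$, where $\Delta$ is now the antiperiodic Laplacian.

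Two such pairs $(Q,W)$ and $(Q',W')$ coincide. Indeed, the diagonal matrix $D=W-W'$ satisfies $\tr(DQDQ')=\tr(D(Q-Q'))=0$, so $D=0$. By symmetry, $W$ is therefore a constant with
\[
n^{-d}\sum_i(\lambda_i-W)^{-1}=\beta ,
\]
where the $\lambda_i$ are the eigenvalues of $-\Delta$ and $\lambda_{\min}\asymp n^{-2}$. If $W\le\lambda_{\min}/2$, the left side is at most $\beta_c+o(1)$, by convergence of Riemann sums dominated by $2/\lambda_i$. So $W\ge cR^{-2}$ for large $R$. Since $\beta W=\sum_{y\sim0}(\Gamma_{0y}-Q_{0y})$, the proof of Theorem~\ref{thm:rate} is complete.

\section{The low-temperature regime in dimensions $d\ge7$}\label{sec:seven}

Let $d\ge7$ and $\beta>\beta_c$. Write $x=(x',x'')\in\Z^7\times\Z^{d-7}$, $r=|x'|$ and $\omega=x'/r\in\Ss^6$.

\subsection{An approximate solution}
We first need a Hardy inequality with a good constant. The function $\varphi=(K+r^2)^{-5/4}$ satisfies $-\Delta_{\R^7}\varphi\ge\frac{25}4\varphi/(K+r^2)$. The lattice Laplacian differs from the continuum one by $O(\varphi/(K+r^2)^2)$. Fixing $K$ large and using \eqref{eq:gs}, we get, for finitely supported $f$,
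\begin{equation}\label{eq:hardy}
\langle f,-\Delta f\rangle\ge6.2\sum\frac{f^2}{K+r^2}.
\end{equation}
Set $b=\sum_zG(z)^2<\infty$.

\begin{lemma}[The profile]\label{lem:profile}
There are $u^*:\Z^d\to\R^7$ and $W^*:\Z^d\to\R$, depending only on $x'$, with $|u^*|^2\le\kappa$ and $0\le W^*\le6.1/(K+r^2)$, such that as $r\to\infty$,
\begin{align*}
u^*&=\sqrt\kappa\,\omega+O(r^{-2}),&|u^*|^2&=\kappa-6br^{-2}+O(r^{-4}),\\
W^*&=6r^{-2}+O(r^{-4}),&(\Delta+W^*)u^*&=O(r^{-6}).
\end{align*}
\end{lemma}

\begin{proof}
Let $\Delta_\Ss$ be the Laplacian of $\Ss^6$, acting componentwise. Taylor expansion of the lattice Laplacian gives a smooth $H:\Ss^6\to\R^7$ such that, for any smooth $F$ on $\Ss^6$,
\[
(\Delta+6r^{-2})\omega=r^{-4}H(\omega)+O(r^{-6}),\qquad(\Delta+6r^{-2})\big(r^{-2}F(\omega)\big)=r^{-4}\Delta_\Ss F+O(r^{-6}).
\]
For a tangent vector field $Z$ on $\Ss^6$, the normal part of $\nabla_\Ss Z$ has norm $|Z|$. So $\int|\nabla_\Ss Z|^2$ is coercive on tangent fields. By the Lax--Milgram theorem and elliptic regularity, there is a smooth tangent field $Z$ for which $\Delta_\Ss Z+H$ is normal. Put
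\[
u^*=\sqrt\kappa\,\Big(\omega+r^{-2}\big(Z(\omega)-3b\kappa^{-1}\omega\big)\Big).
\]
As $\Delta_\Ss\omega=-6\omega$ is also normal, we have $(\Delta+6r^{-2})u^*=-\sqrt\kappa\,r^{-4}a(\omega)\omega+O(r^{-6})$ for a smooth scalar function $a$. Set $W^*=6r^{-2}+a(\omega)r^{-4}$. Finally, redefine $u^*$ and $W^*$ to be zero for $r<r_0$, with $r_0$ large.
\end{proof}

Let $A^*=-\Delta-W^*$. By \eqref{eq:hardy}, $\frac1{62}(-\Delta)\preceq A^*\preceq-\Delta$. So $A^*$ has a Green's function $G^*$, obtained by inverting it on the completion of the finitely supported functions in the Dirichlet norm. We have $\beta_c\le G^*_{xx}\le62\beta_c$. By the Sobolev inequality, $\langle F,G^*F\rangle\le C\|F\|_p^2$ for $p=2d/(d+2)$.

\begin{lemma}[Diagonal of the Green's function]\label{lem:diag}
As $r\to\infty$, we have $G^*_{xx}=\beta_c+6br^{-2}+O(r^{-4})$.
\end{lemma}

\begin{proof}
With $F=W^*G(\cdot-x)$, the resolvent identity gives
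\[
G^*_{xx}=\beta_c+\sum_zG(z)^2W^*_{x+z}+\langle F,G^*F\rangle .
\]
For $1\le s\le2$ and $\rho\ge1$ we have $\sum_{|z|\le\rho}(W^*_{x+z})^s\le C\rho^{d-2s}$. Summing over dyadic shells, we get for $t(d-2)>d$ that
\begin{equation}\label{eq:tail}
\sum_{|z|>r/2}G(z)^t(W^*_{x+z})^s\le Cr^{d-t(d-2)-2s}.
\end{equation}
Since $d>6$, both $\sum G^p$ and $\sum|z|^2G(z)^2$ are finite. The first fact, with \eqref{eq:tail} for $s=t=p$, gives $\|F\|_p^2\le Cr^{-4}$.

For $|z|\le r/2$ we have
\[
W^*_{x+z}+W^*_{x-z}=12r^{-2}+O\big((1+|z|^2)r^{-4}\big).
\]
The second fact, with \eqref{eq:tail} for $(s,t)=(1,2)$, shows that $\sum_zG(z)^2W^*_{x+z}=6br^{-2}+O(r^{-4})$.
\end{proof}

Let $g:\Z^d\to\cH$ have Gram kernel $G^*$, and define
\[
t_x=\Big(\frac{\beta-|u^*_x|^2}{G^*_{xx}}\Big)^{1/2},\qquad\sigma^*_x=(t_xg_x,u^*_x)\in\cH\oplus\R^7 .
\]
Then $|\sigma^*|^2=\beta$ and $c\le t\le C$. The terms of order $r^{-2}$ in the two lemmas cancel, so $t=1+O(r^{-4})$. As $(1+r)^{-8}$ is summable over $\Z^7$,
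\begin{equation}\label{eq:errors}
\sum_{B_{R+1}}\Big((t-1)^2+(K+r^2)|A^*u^*|^2\Big)\le CR^{d-7}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}(2)}
Let $D=B_R$, with outer boundary $\partial D$. Let $E_0$ be the span of $(g_y)_{y\in\partial D}$ and $E=E_0\oplus\R^7$. For large $N$, embed $E$ isometrically in $\R^N$, and consider the model in $D$ with boundary condition $\sigma=\sigma^*$ on $\partial D$.

\emph{Step 1: the limit $N\to\infty$.} Let $\pi_x$ be the projection of $\sigma_x$ on $E$, and let $\Sigma$ be the Gram matrix of $(\sigma_x-\pi_x)_{x\in D}$. Call a pair $(\pi,\Sigma)$ \emph{admissible} if $\pi=\sigma^*$ on $\partial D$, $\Sigma$ is positive definite, and $|\pi_x|^2+\Sigma_{xx}=\beta$ on $D$. Writing a subscript $D$ for the restriction of a matrix to $D\times D$, define
\[
\mathcal F(\pi,\Sigma)=\sum_{\{x,y\}\cap D\ne\emptyset}|\pi_x-\pi_y|^2+\tr(-\Delta_D\Sigma)-\log\det\Sigma .
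\]
Let $A'=-\Delta-W'$ be any operator with $A'_D$ positive definite. Subtract the constant $\sum_DW'_x(|\pi_x|^2+\Sigma_{xx})$ from $\mathcal F$ and complete the square. For admissible pairs this gives
\begin{equation}\label{eq:square}
\mathcal F(\pi,\Sigma)=c(W')+\big\langle A'\pi,(A'_D)^{-1}A'\pi\big\rangle_D+\Psi(A'_D\Sigma),
\end{equation}
where $c(W')$ does not depend on the pair and $\Psi(X)=\tr(X-I)-\log\det X$. The matrix $A'_D\Sigma$ is similar to a positive definite one. So the last term is nonnegative, and vanishes only if $A'_D\Sigma=I$.

By Lemma~\ref{lem:ibp}, every subsequential limit in law of $(\pi,\Sigma)$ as $N\to\infty$ satisfies $A\pi=0$ in $D$ and $A_D\Sigma=I$ almost surely. In particular $\Sigma$ and $A_D$ are positive definite. By \eqref{eq:square} with $A'=A$, the limit is the unique minimiser of $\mathcal F$.

From now on $(\pi,\Sigma)$ denotes this minimiser, and $u$ denotes the $\R^7$-component of $\pi$. We have shown that $Q$ converges in probability on $D$ to the deterministic kernel $Q^R_{xy}=\pi_x\cdot\pi_y+\Sigma_{xy}$.

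\emph{Step 2: comparison with the approximate solution.} Write $G^D=(A^*_D)^{-1}$ and, for vector-valued $F$,
\[
\|F\|_*^2=\langle F,G^DF\rangle_D=\sup_{\operatorname{supp}f\subset D}\big(2\langle f,F\rangle-\langle f,A^*f\rangle\big).
\]
Let $g^0$ be the projection of $g$ on $E_0$. Since $(A^*g)_x\cdot g_y=\delta_{xy}$, we have $A^*g^0=0$ in $D$, and $g-g^0$ has Gram matrix $G^D$ on $D$. Hence the pair
\[
\pi^*=(tg^0,u^*),\qquad\Sigma^*_{xy}=t_xt_yG^D_{xy}
\]
is admissible. We estimate the terms of \eqref{eq:square} for this pair, with $A'=A^*$.

Let $\zeta=(t-1)g^0\mathbf 1_{D\cup\partial D}$. Using the variational formula above, \eqref{eq:hardy} and $A_D^*G^D=I$, we find
\begin{align*}
\|A^*(tg^0)\|_*^2&=\|A^*\zeta\|_*^2\le\langle\zeta,A^*\zeta\rangle\le C\sum_{B_{R+1}}(t-1)^2,\\
\|A^*u^*\|_*^2&\le C\sum_D(K+r^2)|A^*u^*|^2,\\
\Psi(A^*_D\Sigma^*)&=\sum_D(t^2-1-2\log t)+\sum_{\{x,y\}\subset D}G^D_{xy}(t_x-t_y)^2\le C\sum_D(t-1)^2 .
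\end{align*}
By \eqref{eq:errors}, all three are at most $CR^{d-7}$. Since $\mathcal F(\pi,\Sigma)\le\mathcal F(\pi^*,\Sigma^*)$, \eqref{eq:square} gives $\|A^*u\|_*^2\le CR^{d-7}$. The difference $u-u^*$ vanishes on $\partial D$, so \eqref{eq:hardy} yields
\begin{equation}\label{eq:close}
0.1\sum_D\frac{|u-u^*|^2}{K+r^2}\le\langle u-u^*,A^*_D(u-u^*)\rangle_D=\|A^*(u-u^*)\|_*^2\le CR^{d-7}.
\end{equation}

\emph{Step 3: the limit $R\to\infty$.} There are at least $cR^{d-7}$ values of $x''$ with $|x''|_\infty\le R/2$. For one of them, the corresponding slice contributes at most $C$ to the left side of \eqref{eq:close}. Translate this slice to $x''=0$; the translated measure lies in $\cG_{N,R/2}$.

Along a subsequence $R\to\infty$, the translates of $Q^R$ and $u$ converge pointwise to a solution $\tilde\Gamma$ and a map $\tilde u$. They satisfy
\[
\big(\tilde\Gamma_{xy}-\tilde u_x\cdot\tilde u_y\big)_{x,y}\succeq0,\qquad\sum_{x:\,x''=0}\frac{|\tilde u_x-u^*_x|^2}{K+r^2}<\infty .
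\]
Let $F_\pm=\{(x',0):|x'\mp2\rho\mathbf e_1|\le\rho\}$ and $h=\mathbf 1_{F_+}/|F_+|-\mathbf 1_{F_-}/|F_-|$. On $F_\pm$ we have $\pm\omega_1\ge1/3$, and $\av_{F_\pm}|\tilde u-u^*|^2\le C\rho^{-5}$. Hence, as $\rho\to\infty$,
\[
\liminf\langle h,\tilde\Gamma h\rangle\ge\liminf|\tilde u[h]|^2\ge\frac{4\kappa}9,\qquad\text{whereas}\qquad\langle h,\Gamma h\rangle=\langle h,Gh\rangle\to0 .
\]
Thus $\tilde\Gamma\ne\Gamma$. By Remark~\ref{rem:ti}, $\tilde\Gamma$ is not translation invariant.

For each $R$ in the subsequence, choose $N$ so large that $Q\to\tilde\Gamma$ in probability along the resulting sequence, and apply a uniformly random global rotation. Since $\tilde\Gamma\succeq G$ is positive definite on finite sets, Lemma~\ref{lem:coord} gives the convergence of the coordinates. \qed

\appendix
\section{Appendix: proof of Proposition~\ref{prop:liouville}}\label{app}

Here derivatives are taken in $\R^d$. Write $p_a=\partial_au$, $p=(p_a)_a\in\cH^d$, $P_{ab}=p_a\cdot p_b$, $V=|p|^2$ and $\rho=|x|$. Then $|P|^2:=\sum_{a,b}P_{ab}^2\ge V^2/d$. The stability inequality extends to compactly supported $\eta\in H^1$, and it shows that
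\[
\vartheta(s):=s^{2-d}\int_{\rho<s}V\le C\qquad(s>0).
\]

\emph{Step 1: second derivatives.} Let $u^h=u(\cdot+h)$, $V^h=V(\cdot+h)$, $v=u^h-u$ and $z=u^h+u$. Note that $u^h\cdot v=-u\cdot v=|v|^2/2$. Test the difference of the two equations with $\eta^2v$, for $\eta\in C_c^\infty$. Stability of $u$ and $u^h$ gives
\begin{equation}\label{eq:dq}
\int\nabla v\cdot\nabla(\eta^2v)=\int\frac{V+V^h}2\eta^2|v|^2\le\int\big|\nabla(\eta|v|)\big|^2 .
\end{equation}
Expanding both sides,
\[
\int\eta^2\big(|\nabla v|^2-|\nabla|v||^2\big)\le\int|v|^2|\nabla\eta|^2 .
\]
Since $z\perp v$ and $|z|\le2$, the bracket is at least $\frac14\sum_b(z\cdot\partial_bv)^2=\frac14\sum_b(v\cdot\partial_bz)^2$.

Take $h=t\mathbf e_a$, divide by $t^2$, let $t\to0$ and sum over $a$. Fatou's lemma gives $\int\eta^2|P|^2\le\int V|\nabla\eta|^2$. Hence $|\Delta u|=V\in L^2_\loc$. By the interior $H^2$ estimate,
\begin{equation}\label{eq:H2}
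\int_{\rho<s}\big(V^2+|\nabla p|^2\big)\le Cs^{d-4}.
\end{equation}
With this regularity, $\sum_a\partial_a(V\delta_{ab}-2P_{ab})=-2\Delta u\cdot p_b=0$. Testing with radial vector fields gives the monotonicity formula
\[
\vartheta(s')-\vartheta(s)=2\int_{s<\rho<s'}\rho^{2-d}|\partial_\rho u|^2 .
\]
So $\vartheta$ is nondecreasing, and $\int\rho^{2-d}|\partial_\rho u|^2\le C$.

\emph{Step 2: an improved Kato inequality.} The quotients $v/t$ now converge in $H^1_\loc\cap L^4_\loc$. The equality in \eqref{eq:dq} therefore gives $\int\nabla p\cdot\nabla(\eta^2p)=\int\eta^2V^2$. Applying stability to $\eta|p|$, we obtain
\begin{equation}\label{eq:Theta}
\int\eta^2\Theta\le\int V|\nabla\eta|^2,\qquad\Theta=|\nabla p|^2-|\nabla|p||^2 .
\end{equation}
Where $p\ne0$, we have $\Theta=\sum_b|\Pi\partial_bp|^2$, with $\Pi$ the projection orthogonal to $p$ in $\cH^d$. Let
\[
Z_b=\big(-P_{ab}u-x_a\rho^{-2}p_b\big)_a\in\cH^d .
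\]
Using $u\cdot p_b=0$ and $u\cdot\partial_bp_a=-P_{ab}$, we compute
\[
\sum_b|Z_b|^2=|P|^2+\frac V{\rho^2},\qquad\sum_bZ_b\cdot\partial_bp=|P|^2-\frac{\partial_\rho V}{2\rho},\qquad Z_b\cdot p=-\frac{p_b\cdot\partial_\rho u}\rho .
\]
The inequality $|\Pi\partial_bp|^2\ge2Z_b\cdot\Pi\partial_bp-|Z_b|^2$ now yields
\begin{equation}\label{eq:kato}
\Theta\ge|P|^2-\frac{\partial_\rho V}\rho-\frac V{\rho^2}-\frac{2|\partial_\rho u||\nabla p|}\rho .
\end{equation}
This also holds almost everywhere on $\{p=0\}$, where all terms vanish.

\emph{Step 3: conclusion.} Let $\tau\ge1$. Take $\eta=\rho^{2-d/2}\zeta(\log\rho)$, where $0\le\zeta\le1$ is smooth, equals $1$ on $[0,\tau]$, is supported in $[-1,\tau+1]$, and has $|\zeta'|\le2$. Then
\[
-\int\eta^2\frac{\partial_\rho V}\rho=\int\rho^{2-d}V(2\zeta^2+2\zeta\zeta'),\qquad|\nabla\eta|^2=\rho^{2-d}\big((2-\tfrac d2)\zeta+\zeta'\big)^2 .
\]
Insert \eqref{eq:kato} into \eqref{eq:Theta}. The terms containing $\zeta'$ are bounded, because $\vartheta$ is. Thus
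\[
\int\rho^{4-d}\zeta^2|P|^2+\Big(1-\big(2-\tfrac d2\big)^2\Big)\int\rho^{2-d}\zeta^2V\le C+2\int\rho^{3-d}\zeta^2|\partial_\rho u||\nabla p|\le C\sqrt\tau .
\]
The last step uses the Cauchy--Schwarz inequality, \eqref{eq:H2} and the monotonicity formula.

For $3\le d\le6$, the second term on the left is nonnegative. Hence $\int_{1<\rho<e^\tau}\rho^{4-d}V^2\le C\sqrt\tau$. By Cauchy--Schwarz once more,
\[
\int_1^{e^\tau}\vartheta(s)\,\frac{ds}s\le C+C\int_{1<\rho<e^\tau}\rho^{2-d}V\le C\tau^{3/4}.
\]
Since $\vartheta$ is nonnegative and nondecreasing, it vanishes identically. So $u$ is constant. \qed

\end{document}
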